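\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Se}{\mathsf{Se}}
\newcommand{\Sefr}{\mathsf{Se}^{\mathrm{fr}}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On Rectification for Algebras over the Segal PROP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homotopy topological conformal field theories can be made strict. Over a field of characteristic $0$, every algebra over the singular chains on the Segal PROP is homotopic to an ordinary topological quantum field theory, given by a finite-dimensional dg Frobenius algebra. Over any field, the higher homology of the moduli spaces acts on such an algebra by zero. We construct a homotopy theory on which it does not, so rectification fails. Along the way we show that the semigroup of annuli has no non-trivial homomorphism to any group.
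\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A PROP, in the sense of Mac Lane \cite{maclane}, records a family of operations with several inputs and several outputs, together with their compositions. The basic geometric example is the Segal PROP $\Se$ \cite{segal}, whose operations are Riemann surfaces with parametrized holes, composed by sewing. A chain complex with an action of the singular chains $C_*(\Se)$ is called a \emph{topological conformal field theory} (TCFT); see \cite{cv,jy}. The interest of the definition is that it lets the homology of the moduli spaces of curves act. If only $H_0$ is retained, one is left with a \emph{topological quantum field theory} (TQFT), that is, a commutative Frobenius algebra \cite{abrams}.

Following the philosophy of Boardman and Vogt \cite{bv}, Johnson and Yau \cite{jy} argued that this notion, or one near it, ought to be homotopy invariant. They constructed a model structure on PROPs and defined a \emph{homotopy topological conformal field theory} (HTCFT) to be an algebra over a cofibrant replacement of $C_*(\Se)$. They proved that HTCFT structures transfer along injective and surjective quasi-isomorphisms. This leaves the rectification problem: which HTCFTs are equivalent to strict TCFTs?

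For operads in characteristic $0$, every homotopy algebra can be rectified \cite{hinich97}. That argument needs free algebras, which PROPs do not have. Subsequent work has therefore concentrated on cofibrant PROPs, properads and operads \cite{fresse,yalin,hlv,pry}, or has replaced strict algebras by functors that are monoidal only up to quasi-isomorphism \cite{costello,hinich15}.

In this paper we solve the rectification problem for TCFTs. We write $E_A$ for the endomorphism PROP of a complex $A$, and call two maps of dg PROPs \emph{homotopic} if they agree once quasi-isomorphisms are inverted. The main result is proved in Section \ref{sec:classification}.

\begin{theorem}[Classification of Strict TCFTs]\label{thm:main}
Let $\kk$ be a field of characteristic $0$, and let $Z\colon C_*(\Se)\to E_A$ be a TCFT on a $\ZZ$-graded complex $A$.
\begin{enumerate}
\item The operation of a Riemann surface depends only on its topological type, so $Z$ determines a map of PROPs $Z_0\colon \kk[\pi_0\Se]\to E_A$. There is a splitting of complexes $A=F\oplus K$ such that $F$ is a finite-dimensional commutative dg Frobenius algebra and $Z_0$ is the TQFT of $F$, extended by zero on $K$.
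\item The map $Z$ is homotopic to the composite $C_*(\Se)\to\kk[\pi_0\Se]\xrightarrow{Z_0}E_A$.
\end{enumerate}
\end{theorem}

Every TQFT is a TCFT. Thus the HTCFTs that can be rectified are exactly those equivalent to a finite-dimensional dg TQFT plus a summand with zero operations. That summand appears because $\Se$ has no identities, and it is acyclic if annuli act as the identity on homology. The theorem assumes neither finiteness of $A$ nor continuity of $Z$.

String topology uses the sub-PROP $\Se^+$ of surfaces all of whose components have an output \cite{cg}. An algebra over $C_*(\Se^+)$ is a \emph{positive boundary TCFT}, and its homology may be infinite-dimensional. Our second result covers these theories as well, over any field.

\begin{theorem}[Vanishing of Higher Operations]\label{thm:vanishing}
Let $A$ be a $\ZZ$-graded or $\ZZ/2$-graded complex over a field. Let $\Se_\tau$ be the moduli space of connected surfaces of genus $g$ with $m$ outputs and $n$ inputs, where $m+n\ge1$. Suppose that either
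\begin{enumerate}
\item $A$ is a TCFT, or
\item $A$ is a positive boundary TCFT, $m\geq 1$, and $(g,m)\neq(0,1)$.
\end{enumerate}
Then $H_k(\Se_\tau)$ acts by zero on the homology of $A$ for all $k>0$.
\end{theorem}

For example, the Batalin--Vilkovisky operator and the Gerstenhaber bracket of a strict TCFT vanish on homology. Teleman's semisimple family theories $\exp(\sum_{j>0}a_j\kappa_j)$ \cite{teleman} have no strict $\ZZ/2$-graded model unless all the $a_j$ are zero. Homotopy theories are not constrained in this way, as Section \ref{sec:example} shows.

\begin{theorem}[Failure of Rectification]\label{thm:example}
Over a field of characteristic $0$ there is an HTCFT on a $6$-dimensional graded vector space whose Batalin--Vilkovisky operator is non-zero. It is not quasi-isomorphic to any TCFT, and its restriction to $\Se^+$ is not quasi-isomorphic to any positive boundary TCFT.
\end{theorem}

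So the cofibrant replacement in \cite{jy} is indispensable: without it, no higher operation survives. The closest result we know of in spirit is the theorem of P\'eroux and Shipley \cite{ps} that strict coalgebras in the usual categories of spectra are cocommutative. Their obstruction comes from the ambient category. Ours comes from complex analysis, through the following statement, proved in Section \ref{sec:annuli}.

\begin{theorem}[Rigidity of Annuli]\label{thm:annuli}
Every homomorphism from the semigroup of annuli to a group is trivial.
\end{theorem}

The semigroup is that of Neretin \cite{neretin} and Segal \cite{segal}, and the homomorphism is not assumed continuous. Theorem \ref{thm:annuli} should be compared with the non-existence of a complexification of $\mathrm{Diff}(S^1)$ \cite[\S3.3]{pressley}. It is also closely related to the theorem of Haefliger and Sithanantham \cite{hs} on the connectivity of the classifying space for holomorphic foliations of codimension one. Our proof is direct.

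The method is borrowed from the theory of foliations. We use Mather's infinite repetition trick \cite{mather}, applied to measurable Beltrami differentials, and a simple form of Thurston's fragmentation \cite{thurston}. We also use Tsuboi's theorem on $C^1$-diffeomorphism groups \cite{tsuboi}.

As in \cite{jy}, tensor products are algebraic throughout. This is essential, and we claim nothing about theories on topological vector spaces with completed tensor products \cite{segal,getzler}. We also do not treat the variant in which every component has an input.

The paper is arranged as follows. Section \ref{sec:segal} fixes conventions. Section \ref{sec:annuli} proves Theorem \ref{thm:annuli}, and Section \ref{sec:single} deduces that a strict theory does not see the complex structure of a single surface. Section \ref{sec:frag} replaces $\Se$ by a model in which families vary only inside a disc, and shows that such variations form a contractible monoid. Sections \ref{sec:classification} and \ref{sec:example} prove the remaining theorems.

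%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Segal PROP and its algebras}\label{sec:segal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we set up notation and list the facts about moduli spaces that will be used. Our PROPs satisfy the usual symmetry axioms but, as in \cite{jy}, have no identities. We allow zero inputs or outputs; Remark \ref{rem:positive} explains why this makes no difference.

\subsection{Surfaces and sewing}

A \emph{surface} is a closed Riemann surface, possibly disconnected, with finitely many labelled \emph{holes}. These are holomorphic embeddings of the closed unit disc, extending to a slightly larger disc, with disjoint images. The space $\Se(m,n)$ consists of the isomorphism classes of surfaces with $m$ output holes and $n$ input holes.

We picture a surface with the interiors of its holes removed. Two holes are sewn by the rule $zw=1$. Conversely, a surface can be cut along an analytically parametrized simple closed curve. Every simple closed curve can be approximated by such a curve, and all cuts below are of this kind.

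A connected surface has a \emph{type} $\tau=(g,m,n)$, and $\Se_\tau$ denotes the corresponding moduli space. Surfaces of types $(0,1,0)$, $(0,1,1)$, $(0,1,2)$ and $(0,2,0)$ are called \emph{discs}, \emph{annuli}, \emph{pants} and \emph{copairings}. The standard disc is $D_0=\{|z|\le1\}$. The standard annuli are $t_s=\{e^{-s}\le|z|\le1\}$ for $s>0$, and they satisfy $t_s\circ t_u=t_{s+u}$.

We use the following standard properties of the topology of $\Se$.
\begin{enumerate}
\item[(S1)] Sewing is continuous. Each component of $\Se(m,n)$ is a product of spaces $\Se_\tau$ for types with holes and of symmetric powers of the coarse moduli spaces of closed surfaces.
\item[(S2)] (Ahlfors--Bers \cite{ab}.) A measurable Beltrami differential $\mu$ on a surface $\Sigma$, with $\|\mu\|_\infty<1$ and vanishing near the holes, defines a surface $\Sigma_\mu$. If $\mu_t$ is continuous in $L^\infty$ and vanishes on a fixed neighborhood of the holes, then $t\mapsto\Sigma_{\mu_t}$ is continuous.
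\item[(S3)] (Earle--Schatz \cite{es}.) Let $S$ have type $\tau$ and at least one hole. Consider the smooth complex structures on $S$ that are standard near the holes, acted on by the diffeomorphisms that are the identity near the holes. The map from the homotopy quotient to $\Se_\tau$ is a weak equivalence.
\end{enumerate}

A singular simplex of the form $t\mapsto\Sigma_{\mu_t}$, as in (S2), is called \emph{admissible}. An admissible simplex of discs is a \emph{disc simplex}. Suppose that $\Sigma$ has $r$ distinguished inputs and that $\delta_1,\dots,\delta_r$ are disc $k$-simplices. We write $\Sigma(\delta_1,\dots,\delta_r)$ for the admissible $k$-simplex whose value at $t$ is obtained by sewing in the discs $\delta_i(t)$. For $r=0$ this is the constant simplex.

\subsection{Chains and algebras}

Let $C_*$ denote chains with coefficients in a field $\kk$, either normalized or not. The shuffle map makes $C_*(\Se)$ a dg PROP. A \emph{TCFT} is a map of dg PROPs $Z\colon C_*(\Se)\to E_A$, where $E_A(m,n)=\Hom(A^{\otimes n},A^{\otimes m})$.

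A thin standard annulus can be cut off at every hole of an admissible simplex. Consequently $Z$ also respects the sewing of a surface to an admissible simplex along only some of the holes, since the unsewn holes can be padded with these annuli. We use this without further comment.

It is convenient to keep track of connected surfaces only. A \emph{sewing system} $\sfY$ is a family of simplicial sets $\sfY_\tau$, indexed by the connected types, with actions permuting the holes and associative, equivariant sewing maps. In other words, it is a simplicial properad without identities, graded by genus.

A sewing system generates a dg PROP $C^\otimes(\sfY)$. The summand for a possibly disconnected topological type is the tensor product of the complexes $C_*(\sfY_\tau)$ of its components, with coinvariants taken for permutations of closed components. To compose, one groups the factors according to the components of the sewn surface, applies the shuffle map, and sews. We write $\Se$ also for the sewing system $\{\Sing\Se_\tau\}$. The shuffle map is then a map of PROPs
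\[
C^\otimes(\Se)\longrightarrow C_*(\Se).
\]
In characteristic $0$ it is a quasi-isomorphism, by (S1) and the K\"unneth theorem. Our arguments use only the restriction of $Z$ to $C^\otimes(\Se)$.

An \emph{HTCFT} is an algebra over a cofibrant replacement of $C_*(\Se)$. Up to homotopy, an HTCFT structure on $A$ is a map $C_*(\Se)\to E_A$ in the homotopy category of dg PROPs. It induces an action of $H_*(\Se)$ on $H_*(A)$, which is preserved by quasi-isomorphisms of HTCFTs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The semigroup of annuli}\label{sec:annuli}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our goal in this section is Theorem \ref{thm:annuli}. Two surfaces are said to differ by a \emph{local move} if they have the form $\Sigma(D)$ and $\Sigma(D')$ for discs $D$ and $D'$.

\begin{lemma}\label{lem:moves}
Any two connected surfaces of the same type are joined by finitely many local moves.
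\end{lemma}

\begin{proof}
Choose an orientation-preserving diffeomorphism between them that matches the parametrizations near the holes. It identifies the surfaces with $\Sigma$ and $\Sigma_\mu$, where $\mu$ is smooth and vanishes near the holes. Choose a partition of unity $\rho_1,\dots,\rho_N$ on the support of $\mu$, with each $\rho_j$ supported in an open disc missing the holes. Put $\mu_j=(\rho_1+\dots+\rho_j)\mu$.

The surfaces $\Sigma_{\mu_{j-1}}$ and $\Sigma_{\mu_j}$ agree outside a compact subset of an open disc. By uniformization, this subset lies inside a closed disc with analytic boundary. Cutting along that boundary exhibits a local move.
\end{proof}

Put $\phi_1(z)=\frac12+\frac z8$ and $\phi_2(z)=\frac z4$. Let $R$ be the pants obtained from $D_0$ by making $\phi_1$ and $\phi_2$ into inputs, so that $R(D_0,D_0)=D_0$. The next lemma is our form of Mather's trick.

\begin{lemma}\label{lem:swindle}
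For every disc $k$-simplex $\delta$ there is a disc $k$-simplex $\xi$ with $R(\delta,\xi)=\xi$.
\end{lemma}

\begin{proof}
After pulling back by a diffeomorphism that matches the holes, we may write $\delta(t)=(D_0)_{\mu_t}$. Set
\[
\nu_t=\sum_{j\geq0}(\phi_2^{\,j}\phi_1)_*\mu_t .
\]
The summands have disjoint supports, all contained in $\{|z|\le\frac58\}$. The maps $\phi_i$ are conformal, so $\|\nu_t\|_\infty=\|\mu_t\|_\infty$ and $\|\nu_t-\nu_{t'}\|_\infty=\|\mu_t-\mu_{t'}\|_\infty$. Hence $\xi(t)=(D_0)_{\nu_t}$ is a disc simplex. The identity $\nu_t=(\phi_1)_*\mu_t+(\phi_2)_*\nu_t$ says that $R(\delta,\xi)=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annuli}]
Let $\rho$ be a homomorphism from the annuli to a group. For pants $P$ and a disc $D$, let $P[D]$ be the annulus obtained by sewing $D$ to the second input. Define
\[
u_P(D,D')=\rho(P[D])\,\rho(P[D'])^{-1}.
\]

We first show that $u_P$ does not depend on $P$. By Lemma \ref{lem:moves} it is enough to compare pants $P$ and $P'$ that differ by a local move in a disc $B$. Cut off an annulus containing $B$ and the boundary of the first input. This presents $P$ and $P'$ as the same pants $Q$ with annuli $a$ and $a'$ sewn to the first input. Then $\rho(P[D])=\rho(Q[D])\rho(a)$ for every $D$, so $u_P=u_Q$. In the same way $u_{P'}=u_Q$.

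Write $u$ for the common value. By definition $u(D,D')u(D',D'')=u(D,D'')$. Moreover $u(a\circ D,a\circ D')=u(D,D')$ for every annulus $a$, because $a$ can be absorbed into $P$. Given $D$, Lemma \ref{lem:swindle} provides a disc $X$ with $X=R(D,X)$. Since $R(-,X)$ and $R(D_0,-)$ are annuli,
\begin{align*}
u(X,D_0)&=u\bigl(R(D,X),R(D_0,X)\bigr)\,u\bigl(R(D_0,X),R(D_0,D_0)\bigr)\\
&=u(D,D_0)\,u(X,D_0).
\end{align*}
Therefore $u(D,D_0)=1$ for every $D$, which means that local moves do not change $\rho$. By Lemma \ref{lem:moves}, $\rho$ is constant. Its value is idempotent, and so is the identity.
\end{proof}

\begin{corollary}
Consider an algebra over the underlying PROP in sets of $\Se$, in any symmetric monoidal category. If annuli act by isomorphisms, then the action factors through $\pi_0\Se$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:annuli}, annuli act as the identity. Every disc has the form $a\circ D_0$, so all discs act alike. Now apply Lemma \ref{lem:moves}.
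\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operations of single surfaces}\label{sec:single}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(A,Z)$ is a TCFT or a positive boundary TCFT over an arbitrary field, with either grading. Annuli need not act invertibly on $A$. We show that they do so on the part of $A$ reached by copairings. This is where the algebraic tensor product enters.

\begin{lemma}\label{lem:copairing}
All copairings have the same value $\gamma\in A\otimes A$.
\end{lemma}

\begin{proof}
The \emph{left support} of a tensor $x\in A\otimes A$ is the smallest subspace $V$ with $x\in V\otimes A$. It is finite-dimensional. The left support of $(f\otimes1)x$ is $fV$, and that of $(1\otimes f)x$ is contained in $V$.

Put $T_s=Z(t_s)$. Let $c_s$ be $t_s$ with both holes regarded as outputs, and let $V_s$ be the left support of $Z(c_s)$. It is also the right support, since $c_s$ is symmetric. Sewing $t_u$ to either output of $c_s$ gives $c_{s+u}$. Hence
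\[
V_{s+u}=T_uV_s\subseteq V_s .
\]
Take $N\geq\max(1,\dim V_s)$. The operator $T_u$ on $V_s$ is the $N$th power of $T_{u/N}$, so it has the same image as its square. Thus $V_{s+u}=V_{s+2u}$ for all $s,u>0$. As $V_s$ decreases with $s$, it is independent of $s$. Call this space $F$.

Any copairing $c$ is obtained by sewing an annulus $b$ to the second output of some $c_\varepsilon$. Indeed, one can cut off a thin standard collar at the first output of $c$. So the left support of $Z(c)$ lies in $F$. Apply this to the copairing obtained by sewing an annulus $a$ to the first output of $c_s$. It follows that $Z(a)F\subseteq F$.

Next, identify the sphere underlying $a$ with the Riemann sphere so that its input and output are centered at $0$ and $\infty$. Then $a$ lies inside a round annulus, so $t_L=b'\circ a\circ b''$ for some $L$ and some annuli $b'$ and $b''$. All three factors preserve $F$, and $T_LF=F$. Hence $Z(a)$ is invertible on $F$.

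By Theorem \ref{thm:annuli}, every annulus acts as the identity on $F$. It follows that $Z(c_s)$ is independent of $s$, and that $Z(c)=(1\otimes Z(b))Z(c_\varepsilon)=Z(c_\varepsilon)$.
\end{proof}

\begin{definition}
A connected type $\tau=(g,m,n)$ is \emph{rigid} for $Z$ if $Z$ is a TCFT, or if $Z$ is a positive boundary TCFT with $m\ge1$ and $(g,m)\ne(0,1)$.
\end{definition}

\begin{proposition}\label{prop:independent}
Let $\tau=(g,m,n)$ be rigid for $Z$, and let $\delta_1,\dots,\delta_r$ be disc $k$-simplices, where $r\ge0$. Then $Z\bigl(\Sigma(\delta_1,\dots,\delta_r)\bigr)$ is the same for all surfaces $\Sigma$ of type $(g,m,n+r)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moves} we need only compare surfaces $\Sigma$ and $\Sigma'$ that differ by a local move in a disc $B$. Choose an annular region $N\subset\Sigma$ containing $B$ in its interior, as follows.
\begin{enumerate}
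\item If $g\geq1$, let the core of $N$ be non-separating.
\item If $g=0$ and $m\ge2$, let one boundary circle of $N$ be an output of $\Sigma$.
\item Otherwise $Z$ is defined on all of $\Se$. Let one boundary circle of $N$ bound a small disc $E\subset \Sigma$ lying outside $N$.
\end{enumerate}
Regard $N$ as a copairing, and regard the new boundary circles of its complement as inputs. Then $\Sigma(\delta_1,\dots,\delta_r)$ is obtained by sewing $N$, and in the third case also $E$, to a connected admissible simplex $\sigma$. In the positive boundary case $\sigma$ still has an output, so $Z(\sigma)$ is defined.

The simplex $\Sigma'(\delta_1,\dots,\delta_r)$ is obtained in the same way from the same pieces, except that $N$ is replaced by another copairing. Lemma \ref{lem:copairing} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A fragmented model of the Segal PROP}\label{sec:frag}
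%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proposition \ref{prop:independent} applies only to simplices that vary inside discs. We now show that such simplices suffice to model $\Se$, and then study what remains of them when the constant part is forgotten. No field theory is involved in this section.

\subsection{Fragmented simplices}

Fix a surface $S$ of connected type $\tau$ with at least one hole, and let $S^\circ$ be the complement of the closed holes. Let $\cJ$ be the following contractible simplicial set. A $k$-simplex is a continuous family $\mu_t$, $t\in\Delta^k$, of continuous Beltrami differentials of norm less than $1$, supported in a common compact subset of $S^\circ$. Equivalently, it is a continuous family of continuous complex structures on the tangent bundle, standard near the holes.

Let $G$ be the topological group of compactly supported $C^1$-diffeomorphisms of $S^\circ$, and let $G^\delta$ be its underlying discrete group. The action of $G^\delta$ on $\cJ$ is free. Indeed, an element fixing a vertex is a holomorphic automorphism that is the identity near a hole.

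The \emph{variation set} of a simplex is the closure of the set of points $x$ at which $\mu_t(x)$ depends on $t$. A simplex is \emph{fragmented} if its variation set lies in an open disc in $S^\circ$. It is equivalent to ask that the variation set lie in finitely many disjoint open discs, since these can be shrunk and then joined by bands. The fragmented simplices form a $G^\delta$-invariant simplicial subset $\cJ^{\mathrm{fr}}\subset\cJ$.

\begin{lemma}\label{lem:frag}
The simplicial set $\cJ^{\mathrm{fr}}$ is weakly contractible.
\end{lemma}

\begin{proof}
Consider a finite subcomplex. For each non-degenerate simplex, with variation set $K_i$, choose a closed disc $D_i$ and an open disc $U_i$ such that $K_i\subset\operatorname{int}D_i$ and $D_i\subset U_i\subset S^\circ$. Choose a partition of unity $\rho_1,\dots,\rho_N$ on the union of the supports of all the Beltrami differentials involved. We may assume that $\rho_j$ is supported in an open disc $B_j$ so small that, for every $i$, either $B_j\subset U_i$ or $B_j\cap D_i=\emptyset$. Then $K_i\cup\operatorname{supp}\rho_j$ lies in an open disc.

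Now perform, for $j=1,\dots,N$ in turn, the homotopy
\[
(\mu,s)\longmapsto(1-\rho_1-\dots-\rho_{j-1}-s\rho_j)\,\mu,\qquad 0\le s\le1 .
\]
The simplices of the $j$th prism on the $i$th simplex have variation set inside $K_i\cup\operatorname{supp}\rho_j$, so they are fragmented. Together these homotopies contract the subcomplex to $\mu=0$ within $\cJ^{\mathrm{fr}}$.
\end{proof}

We need one deep result. It combines Tsuboi's acyclicity theorem with the Mather--Thurston theorem.

\begin{theorem}[Tsuboi \cite{tsuboi}]\label{thm:tsuboi}
Let $G$ be the group of compactly supported $C^1$-diffeomorphisms of a smooth manifold without boundary. Then $BG^\delta\to BG$ induces an isomorphism on integral homology.
\end{theorem}

Put $\Sefr_\tau=\cJ^{\mathrm{fr}}/G^\delta$. By (S2) there is a map $\pi\colon\Sefr_\tau\to\Sing\Se_\tau$, and its image consists of admissible simplices.

\begin{proposition}\label{prop:model}
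The map $\pi$ induces an isomorphism on integral homology.
\end{proposition}

\begin{proof}
The action of $G^\delta$ is free, so $\Sefr_\tau$ is a homotopy quotient. Up to this identification, $\pi$ factors as
\[
(\cJ^{\mathrm{fr}})_{hG^\delta}\longrightarrow\cJ_{hG^\delta}\longrightarrow\cJ_{hG}\longrightarrow\Sing\Se_\tau .
\]
The first map is a weak equivalence by Lemma \ref{lem:frag}. The second is a model for $BG^\delta\to BG$, so Theorem \ref{thm:tsuboi} applies. The third is a weak equivalence by (S3), because the inclusions of smooth into $C^1$-diffeomorphisms and of smooth into continuous complex structures are weak equivalences.
\end{proof}

A simplex of $\Sefr_\tau$ is the same thing as an isomorphism class of $C^1$-surfaces with holes, equipped with a fragmented family of complex structures that is standard near the holes. Such objects can be sewn. If the result is connected and has a hole, it is again fragmented, because its variation set lies in disjoint discs.

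For closed types put $\Sefr_\tau=\Sing\Se_\tau$, and define a sewing with closed result by first applying $\pi$. Then $\Sefr$ is a sewing system, and $\pi\colon\Sefr\to\Se$ is a map of sewing systems.

\subsection{The monoid of local variations}

\begin{definition}
Let $M_k$ be the commutative monoid with a generator $[\delta]$ for each disc $k$-simplex $\delta$, subject to the relations
\[
[Q(\delta_1,\dots,\delta_r)]=[\delta_1]+\dots+[\delta_r]
\]
for all $r\ge0$ and all surfaces $Q$ of type $(0,1,r)$. These monoids form a simplicial commutative monoid $M$.
\end{definition}

\begin{lemma}\label{lem:M}
The simplicial set $M$ is weakly contractible.
\end{lemma}

\begin{proof}
Every element $a\in M_k$ is a single generator. By Lemma \ref{lem:swindle}, there is therefore an $x\in M_k$ with $a+x=x$. If also $b+y=y$, then $a+(x+y)=b+(x+y)$. So $M_k$, viewed as a category with one object, is filtered, and its classifying space is contractible. Hence $BM$ is contractible.

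The relations with $r=0$ give $M_0=0$, so $M$ is connected. A connected simplicial monoid is weakly equivalent to the loop space of its classifying space.
\end{proof}

Let $\sigma$ be a simplex of $\Sefr_\tau$, where $\tau$ has a hole. Choose disjoint closed discs $B_1,\dots,B_r$ in $S^\circ$ whose interiors cover the variation set $K$. The complex structure is independent of $t$ outside $K$, so we may take their boundaries to be analytic. Cutting along them gives
\begin{equation}\label{eq:cut}
\pi\sigma=\Sigma(\delta_1,\dots,\delta_r)
\end{equation}
for a surface $\Sigma$ and disc simplices $\delta_i$. Define $\ell(\sigma)=[\delta_1]+\dots+[\delta_r]$.

\begin{lemma}\label{lem:label}
This defines a simplicial map $\ell\colon\Sefr_\tau\to M$. If simplices are sewn into a connected simplex with a hole, then the values of $\ell$ add.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the unions of two systems of discs for $\sigma$. Choose a compact subsurface $N$ with analytic boundary such that $K\subset\operatorname{int}N$ and $N\subset\operatorname{int}B\cap\operatorname{int}B'$. Each boundary curve of $N$ bounds a disc inside $B$ and a disc inside $B'$. These two discs coincide, because $S^\circ$ is connected and is not a sphere.

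The discs so obtained are nested or disjoint, and they cover $N$. The maximal ones form a third system $B''$, contained in the interiors of both $B$ and $B'$. The complement of $B''$ in each $B_i$ is a constant surface of genus $0$. So the defining relations of $M$ show that $B$ and $B''$ give the same element, and likewise for $B'$ and $B''$. Thus $\ell$ is well defined.

A system of discs for $\sigma$ also serves for its faces and degeneracies. Systems for the pieces of a sewn simplex together form a system for the whole. The remaining assertions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of strict theories}\label{sec:classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now combine the last two sections to prove Theorems \ref{thm:main} and \ref{thm:vanishing}. The point is that a strict theory factors through the contractible monoid $M$.

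\begin{proposition}\label{prop:factor}
Let $\tau=(g,m,n)$ be a type with a hole that is rigid for $Z$. The formula
\[
z_\tau\bigl([\delta_1]+\dots+[\delta_r]\bigr)=Z\bigl(\Sigma(\delta_1,\dots,\delta_r)\bigr),
\]
with $\Sigma$ any surface of type $(g,m,n+r)$, defines a chain map $z_\tau\colon C_*(M)\to E_A(m,n)$. On $C_*(\Sefr_\tau)$ we have $Z\pi=z_\tau\ell$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:independent}, the right side does not depend on $\Sigma$. In particular it does not depend on the order of the $\delta_i$. If $\delta_1=Q(\delta'_1,\dots,\delta'_s)$, then replacing $[\delta_1]$ by $\sum[\delta'_j]$ amounts to sewing $Q$ onto $\Sigma$. So the formula respects the relations of $M$.

The assignment $(\delta_i)\mapsto\Sigma(\delta_1,\dots,\delta_r)$ commutes with faces and degeneracies, so $z_\tau$ is a chain map. The last assertion follows from \eqref{eq:cut}.
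\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By Proposition \ref{prop:model}, every class in $H_k(\Se_\tau)$ comes from $H_k(\Sefr_\tau)$. By Proposition \ref{prop:factor}, its action factors through $H_k(M)$. This group is zero for $k>0$ by Lemma \ref{lem:M}.
\end{proof}

\begin{remark}
The types with $(g,m)=(0,1)$ form the genus $0$ operad. Our method cannot reach them in the positive boundary case. The other types generate an ideal of $C^\otimes(\Se^+)$, so every algebra over the chains on that operad extends by zero to an algebra over $C^\otimes(\Se^+)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), Proposition \ref{prop:independent} with $k=r=0$ shows that the operation of a surface depends only on its type. This gives $Z_0$. In particular all annuli act by one idempotent chain map $p$. Put $F=\operatorname{im}p$ and $K=\ker p$.

An annulus can be obtained by sewing one output of a copairing to a surface of type $(0,0,2)$. Hence $p$ has finite rank. Every surface has a collar at each hole, so $Z_0(\Sigma)=p^{\otimes m}Z_0(\Sigma)p^{\otimes n}$. Thus $Z_0$ is the extension by zero of an action of $\pi_0\Se$ on $F$ in which the annulus is the identity. Such an action is a commutative Frobenius algebra structure \cite{abrams}.

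For (2), define a sewing system $\sfL$. Put $\sfL_\tau=M$ if $\tau$ has a hole, and let $\sfL_\tau$ be a point if $\tau$ is closed. Sewing adds the elements of $M$, and discards them when the result is closed. By Lemma \ref{lem:label}, we obtain a map of sewing systems $\ell\colon\Sefr\to\sfL$.

For a closed type $\tau$, let $z_\tau$ be the scalar $Z_0(\tau)$. Since $E_A(0,0)=\kk$ lies in degree $0$, the map $Z$ kills all chains of positive degree on $\Se_\tau$. So $Z\pi=z_\tau\ell$ holds for closed types too.

Taking tensor products of the maps $z_\tau$ gives $z\colon C^\otimes(\sfL)\to E_A$. We check that $z$ respects vertical composition. Represent each simplex of each $\sfL_\tau$ by a simplex $\Sigma(\delta_1,\dots,\delta_r)$ of $\Se_\tau$, on which $Z$ takes the value prescribed by $z_\tau$. Shuffle and sew such representatives along a connected pattern.

If the result has a hole, each resulting simplex again has this form, and it represents the corresponding simplex of the shuffled sum in $M$. If the result is closed, both $Z$ and $z$ vanish on it in positive degrees and are given by $Z_0$ in degree $0$. As $Z$ is a map of PROPs, so is $z$.

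We now have a commutative square of dg PROPs
\[
\begin{array}{ccc}
C^\otimes(\Sefr)&\xrightarrow{\ \ \ell\ \ }&C^\otimes(\sfL)\\[4pt]
{\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle z}\\[4pt]
C_*(\Se)&\xrightarrow{\ \ Z\ \ }&E_A,
\end{array}
\]
where $q$ is induced by $\pi$ and the shuffle map. The map $q$ is a quasi-isomorphism by Proposition \ref{prop:model}. The augmentation $\epsilon\colon C^\otimes(\sfL)\to\kk[\pi_0\Se]$ is a quasi-isomorphism by Lemma \ref{lem:M}. The element $0\in M_0$ gives a section $s$ of $\epsilon$, which is a map of PROPs with $zs=Z_0$.

In the homotopy category $s$ is inverse to $\epsilon$, and so $z=Z_0\epsilon$. Let $\epsilon'$ be the augmentation of $C_*(\Se)$. Then
\[
Zq=z\ell=Z_0\epsilon\ell=Z_0\epsilon'q .
\]
Since $q$ is invertible there, $Z=Z_0\epsilon'$.
\end{proof}

\begin{remark}\label{rem:positive}
In \cite{jy} only the spaces $\Se(m,n)$ with $m,n\geq1$ are used, with no condition on individual components. Theorem \ref{thm:main} also holds in that setting. Suppose that $Z$ is given in these biarities.

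If $Z(t_s)=0$ for all $s$, then $Zq=0$, because collars can be cut off from fragmented simplices. So $Z$ is homotopic to the zero theory.

Otherwise choose a standard annulus $a$ with $Z(a)^2\ne0$. Let $\sigma$ be a chain of any biarity and $b$ an annulus. The operations $Z(\sigma\sqcup a)\otimes Z(b)$ and $Z(\sigma\sqcup b)\otimes Z(a)$ agree up to a permutation, since both compute $Z(\sigma\sqcup a\sqcup b)$. Hence there is a unique $\widetilde Z(\sigma)$ with
\[
Z(\sigma\sqcup b)=\widetilde Z(\sigma)\otimes Z(b)\qquad\text{for all annuli } b.
\]
Cancelling tensor factors $Z(a)$ and $Z(a)^2$ shows that $\widetilde Z$ is a TCFT extending $Z$. All the maps in the proof above restrict to the biarities $m,n\ge1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A homotopy theory that cannot be rectified}\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

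It remains to prove Theorem \ref{thm:example}. Let $\kk$ have characteristic $0$. We enlarge $\Se$ by contractible choices, so that the twisting of an annulus becomes strictly additive, and then add a square-zero term to a TQFT. The second step resembles the construction of cohomological field theories by Pandharipande and Zvonkine \cite{pz}.

\subsection{Additive angles}

Let $i$ and $j$ be distinct holes of a connected surface of genus $0$. Forgetting the other holes leaves an annular region, with a base point $z=1$ on each boundary circle. Let $T_{ij}$ be the set of homotopy classes of paths joining these base points. The right-handed Dehn twist makes $T_{ij}$ a $\ZZ$-torsor, and reversing paths identifies it with $T_{ji}$. These torsors form a covering space of the moduli space. Put $L_{ij}=T_{ij}\times_\ZZ\RR$, and let $\theta_{ij}\colon L_{ij}\to\RR/\ZZ$ be the projection.

For a type $\tau$ of genus $0$, let $\Se'_\tau$ be the space of surfaces equipped with a point of $L_{ij}$ for every pair of holes. In positive genus put $\Se'_\tau=\Se_\tau$. The projection $\Se'_\tau\to\Se_\tau$ is a bundle with contractible fibers.

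Suppose that a sewn surface has genus $0$. Its pieces then form a tree, so two of its holes $i$ and $j$ are joined by a unique chain of pieces. Concatenation of paths identifies $T_{ij}$ with the sum of the torsors along this chain. We define the point of $L_{ij}$ to be the corresponding sum of points. This makes $\Se'$ a sewing system, and $C^\otimes(\Se')\to C_*(\Se)$ is a quasi-isomorphism. By construction, $\theta_{ij}$ is the sum of the angles along the chain.

Choose a $\QQ$-linear map $\RR\to\QQ$ that fixes $1$. For a path $\sigma$ in $\Se'_\tau$, lift $\theta_{ij}\circ\sigma$ to $\RR$, and let $w_{ij}(\sigma)\in\QQ$ be the image of its displacement. Then $w_{ij}$ is a $1$-cocycle and is additive under sewing. For annuli it takes the value $\pm1$ on a generator of $H_1\cong\ZZ$.

\subsection{The algebra}

Let $W$ have a basis $x,x',y,y'$ in degrees $0,0,1,-1$. Give it the graded symmetric pairing in which $\langle x,x'\rangle=\langle y,y'\rangle=1$ and all other pairs of basis vectors are orthogonal. Let
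\[
A=\kk1\oplus W\oplus\kk\omega,
\]
with zero differential and with $1$ and $\omega$ in degree $0$. Define a product with unit $1$ by $vv'=\langle v,v'\rangle\omega$ for $v,v'\in W$ and $\omega W=\omega^2=0$. The coefficient of $\omega$ is a trace $\operatorname{tr}$ making $A$ a commutative Frobenius algebra. Its handle element $e$ is a multiple of $\omega$.

Let $\varepsilon\colon A\to\kk$ be the coefficient of $1$. Let $\beta$ be the graded symmetric bilinear form of degree $1$ with $\beta(x,y')=\beta(y',x)=1$, vanishing on all other pairs of basis vectors.

Using the Frobenius pairing, we identify operations with multilinear forms having one argument for each hole. Sewing then corresponds to contraction. Koszul signs are understood throughout. Put
\[
\beta_{ij}(a_1,\dots,a_r)=\pm\,\beta(a_i,a_j)\prod_{l\neq i,j}\varepsilon(a_l).
\]
For a $k$-simplex $\sigma$ of connected surfaces of genus $g$ with $r$ holes, define
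\[
Z(\sigma)=
\begin{cases}
\operatorname{tr}(e^g a_1\cdots a_r)&\text{if }k=0,\\[2pt]
\sum_{i<j}w_{ij}(\sigma)\,\beta_{ij}&\text{if $k=1$ and $g=0$},\\[2pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:example}
These formulas define a map of dg PROPs $Z\colon C^\otimes(\Se')\to E_A$.
\end{lemma}

\begin{proof}
The map is equivariant. It is a chain map because it is locally constant on vertices and the $w_{ij}$ are cocycles. Every sewing is a succession of sewings of one pair of holes, so it is enough to check these. In degree $0$ we have the TQFT of $A$.

Next we record three contractions.
\begin{enumerate}
\item[(a)] Contracting $\varepsilon$ with $\varepsilon$ or with $\beta$ gives $0$. So does contracting $\beta$ with another copy of $\beta$, or contracting the two arguments of $\beta$ with each other.
\item[(b)] Contracting $\varepsilon$ with $\operatorname{tr}(e^ha_1\cdots a_s\,-)$ gives $\operatorname{tr}(e^ha_1\cdots a_s\omega)$. This is $\prod_l\varepsilon(a_l)$ if $h=0$, and is $0$ otherwise.
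\item[(c)] Contracting $\beta(a,-)$ with $\operatorname{tr}(e^ha_1\cdots a_s\,-)$ gives $\beta(a,e^ha_1\cdots a_s)$. This is $\sum_t\pm\beta(a,a_t)\prod_{l\ne t}\varepsilon(a_l)$ if $h=0$, and is $0$ otherwise.
\end{enumerate}

By (a), the contraction of the forms of two chains of positive degree is zero. This agrees with the vanishing of $Z$ in degrees at least $2$. Also by (a), contracting two holes of one chain of positive degree gives zero, as required in positive genus.

The remaining case that is not trivially zero is that of a path $\sigma$ of genus $0$, sewn along a hole $j$ to a fixed surface of genus $h$. If $h>0$, the contraction is zero by (b) and (c). Suppose that $h=0$. By (b), the terms $w_{ii'}(\sigma)\beta_{ii'}$ with $i,i'\neq j$ are retained. By (c), the term $w_{ij}(\sigma)\beta_{ij}$ becomes $\sum_tw_{ij}(\sigma)\beta_{it}$, where $t$ runs over the unsewn holes of the fixed surface.

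This is the value of $Z$ on the sewn path. Indeed, by additivity that path has $w_{ii'}=w_{ii'}(\sigma)$, $w_{it}=w_{ij}(\sigma)$ and $w_{tt'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
A cofibrant replacement of $C_*(\Se)$ lifts, up to homotopy, along the quasi-isomorphism $C^\otimes(\Se')\to C_*(\Se)$. So Lemma \ref{lem:example} makes $A$ an HTCFT. The generator of the first homology of the space of annuli acts by the operator corresponding to $\pm\beta$. This is the Batalin--Vilkovisky operator, and it is non-zero.

The generator of the first homology of the space of copairings likewise acts by the non-zero tensor corresponding to $\pm\beta$. The action on homology is preserved by quasi-isomorphisms. The two parts of Theorem \ref{thm:vanishing} therefore exclude a strict model over $\Se$ and over $\Se^+$, respectively.
\end{proof}

\end{document}
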